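\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.}\ }
\newcommand{\done}{\hfill$\square$\par}

\begin{document}
\begin{frontmatter}

\title{Limits of mirror image Darboux deformations and McKean's conjecture
on the unimodular spectral classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all limits of the iterated Darboux deformations of an
arbitrary Schr\"odinger operator on the line which is bounded from below.
A potential $U$ is such a limit for $V$ if and only if the spectrum of $U$
is contained in that of $V$ and the modulus of its transmission coefficient
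is almost everywhere at least that of $V$. Limits are taken in the sense of
the two Weyl functions, up to a common additive constant. With this closure,
McKean's conjecture that the additive class coincides with the unimodular
spectral class holds for every type of spectrum. The proof rests on a
scaling limit of a deformation combined with its mirror image.
\end{abstract}

\begin{keyword}
Darboux transformation \sep isospectral class \sep Weyl function
\end{keyword}
\end{frontmatter}

\section{Introduction}

It has been known since Darboux that a nodeless solution $\psi$ of a one
dimensional Schr\"odinger equation produces a new potential
$V-2(\log\psi)''$. If the energy lies below the spectrum and $\psi$ is square
integrable at one end of the line, the spectrum is unchanged \cite{deift}.
In 1986 McKean \cite{mckean1} called this operation {\em addition\/} and
proposed the closure of the composite additions of $V$, the {\em additive
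class\/}, as the general form of an invariant manifold of the KdV equation.
He conjectured that it equals the {\em unimodular spectral class\/}, obtained
by fixing the measure class of the $2\times2$ spectral weight $dF$ and the
value of $\sqrt{\det dF}$. He verified this in the scattering case, in Hill's
case and for finite dimensional classes \cite{mckean2}; see also
\cite{ercolani}, and \cite{survey} for a recent account of these
transformations. For a discrete spectrum the unimodular class is the whole
isospectral set. For the harmonic oscillator this set has been described
among potentials close to $x^2$ \cite{mt,levitan,ckk}; see the discussion in
\cite{gs}. For general potentials, Dirichlet eigenvalues can be moved within
spectral gaps \cite{gst}, and the reflection coefficient can only decrease in
a limit \cite{remling}. We know of no proof of the conjecture outside special
classes of potentials.

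In this paper we determine the closure for every locally integrable potential
whose operator is bounded from below. Nothing is assumed about decay,
recurrence, spectral type or the geometry of the spectrum. A precise statement
needs a topology. We use locally uniform convergence of the two Weyl functions
up to a common real constant. This means that the Green function at the origin
and the spectral measures of the two half lines converge. McKean's conjecture
is a corollary.

The method has a parallel in an observation of Odake and Sasaki \cite{os}. They sent
a deformation of the Darboux-P\"oschl-Teller potential and its mirror image
through the same scaling limit, and obtained two different families of
exceptional Laguerre polynomials. These deformations were later identified as
Darboux transformations whose seed is well behaved at one end only
\cite{stz,os2}. We also treat a deformation and its mirror image as different
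operations and pass to a scaling limit, here in the energy variable. The two
have opposite long range effects. In their product these cancel, and what
survives the limit changes the spectral data near one prescribed energy.

Section two collects the formulas for Weyl functions and Darboux deformations.
Section three states the result and derives it through the limiting procedure.
Consequences and limitations are discussed in the last section.

\section{Darboux Deformations and Weyl Functions}

A {\em potential\/} is a real $V\in L^1_{\rm loc}(\R)$ for which
$-d^2/dx^2+V$ is bounded from below. The operator is then in the limit point
case at both ends; its spectrum is written $\sigma(V)$. For the standard facts
on Weyl functions and on bounded analytic functions used below, see
\cite{teschl,garnett}.

\head{Spectral data.}
Let $\psi_\pm(x,z)$ be the solutions at energy $z$ which are square integrable
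at $\pm\infty$, and put
\begin{equation}
 y_\pm(z)\eqdef\psi_\pm'(0,z)/\psi_\pm(0,z),\qquad h\eqdef y_+-y_-.
\end{equation}
The functions $y_+$ and $-y_-$ are Herglotz, that is, holomorphic with
non-negative imaginary part in the upper half plane $\C_+$. Their measures
$\nu_\pm$ are the Dirichlet spectral measures of the half lines, and they
determine $V$. We put $\nu=\nu_++\nu_-$. One has $h\sim2i\sqrt z$ as
$z\to\infty$ in closed sectors avoiding the positive axis.

More generally, a {\em pair\/} $W=(y_+,y_-)$ consists of two functions with
$y_+$ and $-y_-$ Herglotz and $h\not\equiv0$. A {\em shift\/} adds the same
real constant to both. The {\em mirror image\/} is $(-y_-,-y_+)$, which
corresponds to $V(-x)$. To a pair we attach
\begin{equation}
 M=-\frac1h\begin{pmatrix}1&\frac{y_++y_-}2\\ \frac{y_++y_-}2&y_+y_-\end{pmatrix},
 \qquad
 \Pi=\frac1h\begin{pmatrix}y_+&-y_+y_-\\1&-y_-\end{pmatrix}.
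\end{equation}
The matrix $M$ is Herglotz. For a potential its measure is the spectral weight
$dF$, whose support is $\sigma(V)$. The matrix $\Pi$, an affine function of
$M$, is the projection with range $\ell_+=\C(y_+,1)^t$ and kernel
$\ell_-=\C(y_-,1)^t$. From the boundary values at almost every
$\lambda\in\R$ we define
\begin{equation}
 \xi\eqdef\frac1\pi\arg h\in[0,1],\qquad
 S\eqdef\frac{y_+-\bar y_-}{|h|},\qquad
 |T|\eqdef\frac{2\sqrt{\im y_+\,|\im y_-|}}{|h|}.
\end{equation}
Thus $|T|$ is the modulus of the transmission coefficient. Direct calculation
gives
\begin{gather}
 |T|^2=1-|S|^2=4\det\im M,\label{TS}\\
 \re S=\cos\pi\xi,\qquad
 \pm\im y_\pm=\tfrac12\bigl(\im h\pm|h|\im S\bigr).\label{imy}
\end{gather}
The singular part of $dF$ has rank one, so
$\sqrt{\det dF}=|T|\,d\lambda/2\pi$. We shall use the exponential
representation
\begin{equation}
 h(z)=|h(i)|\exp\int\Bigl(\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Bigr)
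 \xi(\lambda)\,d\lambda.\label{exp}
\end{equation}

\head{Additions.}
For $\zeta<\min\sigma(V)$ the two additions are
\begin{equation}
 A^\pm_\zeta V\eqdef V-2\partial_x^2\log|\psi_\pm(x,\zeta)|.
\end{equation}
They are mirror images of each other, and $A^-_\zeta A^+_\zeta V=V$. By the
commutation method \cite{deift,gst}, $A_\zeta^\pm V$ is a potential whose
operator is unitarily equivalent to that of $V$. Its Weyl solutions and
eigenfunctions are the images of the old ones under
$\partial_x-\psi_\pm'/\psi_\pm$. Hence both Weyl functions transform by
\begin{equation}
 y\mapsto-w+\frac{\zeta-z}{y-w},\qquad w=y_\pm(\zeta).\label{add}
\end{equation}
In particular $|T|$ is preserved. Formula \eqref{add} takes a shifted pair to
the oppositely shifted pair.

\head{Double steps.}
Take two seeds $(\zeta_j,\epsilon_j)$, $\epsilon_j=\pm$, for which the lines
$\ell_{\epsilon_j}(\zeta_j)$ are distinct. Let $B$ be the matrix with these
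eigenlines and the eigenvalues $\zeta_1,\zeta_2$. The {\em double step\/} is
\begin{equation}
 \Pi\mapsto\tilde\Pi=(z-B)\,\Pi\,(z-B)^{-1}.\label{double}
\end{equation}
By \eqref{add}, two additions with $\zeta_1\neq\zeta_2$ give the double step
followed by the shift by $B_{21}$. The function $\tilde\Pi$ is holomorphic
wherever $\Pi$ is. Indeed, take local holomorphic vectors spanning $\ell_\pm$
and apply $z-B$. The image of the vector of type $\epsilon_j$ is divisible by
$z-\zeta_j$, and after both divisions the determinant of the two vectors is
the original one.

The {\em complex step\/} with seed $(\zeta,\epsilon)$, $\zeta\in\C_+$, is the
double step with seeds $(\zeta,\epsilon),(\bar\zeta,\epsilon)$. Writing
$y_\epsilon(\zeta)=w=u+iv$ and $\zeta=x+i\gamma v$, we have
\begin{equation}
 B=\begin{pmatrix}x+\gamma u&-\gamma(u^2+v^2)\\ \gamma&x-\gamma u\end{pmatrix},
 \qquad
 \frac{\tilde y-w}{\tilde y-\bar w}
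 =\frac{z-\bar\zeta}{z-\zeta}\,\frac{y-w}{y-\bar w}.\label{cstep}
\end{equation}
The sign of $\gamma$ is $\epsilon$, so it is reversed in the mirror image.

Finally, let a real polynomial matrix with bottom row $(c,d)$ and determinant
$\Delta$ act on a pair, and put $Q_\pm=d+cy_\pm$. Then
\begin{equation}
 \tilde h=\frac{\Delta\,h}{Q_+Q_-},\qquad
 \tilde S=\operatorname{sgn}\Delta\,\frac{\bar Q_+Q_-}{|Q_+Q_-|}\,S.\label{rule}
\end{equation}

\section{The closure of the deformed potentials}

Superscripts indicate the potential to which a quantity belongs.

\head{Theorem.}
{\em For two potentials $V$ and $U$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] There are finite composites $V_n$ of additions of $V$, and real
constants $b_n$, such that $y^{V_n}_\pm+b_n\to y^U_\pm$ locally uniformly in
$\C_+$.
\item[\rm(ii)] $\sigma(U)\subset\sigma(V)$, and $|T^U|\ge|T^V|$ almost
everywhere.
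\end{itemize}}

Limits need not stay in the spectral class; for instance $U=0$ satisfies (ii)
for every short range $V$. We therefore take the additive class of $V$ to be
the set of those $U$ whose spectral weight has the same measure class and for
which (i) holds in both directions. The measure class determines the spectrum,
and $\sqrt{\det dF}$ determines $|T|$. So the Theorem gives at once:

\head{Corollary (McKean's conjecture).}
{\em The additive class of every potential equals its unimodular spectral
class.}

\medskip
The proof adjusts the phase of $S$ by the scaling limit, and then distributes
the singular part of $\nu$ between the two half lines. Adding a constant to
the potentials, we assume that $E\eqdef\sigma(V)$ has minimum $1$. We write
$t=|T^V|$ and $r=|S^V|$.

\head{The closure.}
Let $\mathcal O$ be the set of the functions $\Pi$ of all composite additions
of $V$, with arbitrary shifts. Let $Y$ be its closure under locally uniform
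convergence in $\C_+$. The corresponding $M$ are Herglotz with measures carried
by $E$. Hence the elements of $Y$ are holomorphic in $\C\setminus E$,
convergence in $Y$ extends to that domain, and subsets of $Y$ bounded at $z=i$
are relatively compact. If $\Pi_n\to\Pi$ and $B_n\to B$, the transforms
\eqref{double} converge away from two points. So if they lie in $Y$, their
limit does too.

An element of $Y$ with $\Pi_{21}\not\equiv0$ comes from a pair, and we then
write $W\in Y$. Statement (i) says that $W^U\in Y$. For $W\in Y$ the function
$-1/h=M_{11}$ is positive on $(-\infty,1)$ and non-decreasing in each gap
$(a,b)$ of $E$. Thus $\xi=1$ on $(-\infty,1)$, and for some $\mu\in[a,b]$
\begin{equation}
 S=1\ \text{ on }(a,\mu),\qquad S=-1\ \text{ on }(\mu,b).\label{gap}
\end{equation}

The next fact is the semicontinuity of the reflection coefficient, due to
Remling \cite{remling}.

\head{Lemma 1.}
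{\em Let $t_0\ge0$ be measurable. The condition $|T|\ge t_0$ a.e.\ is preserved
under locally uniform limits of pairs.}

\pf The function $\sqrt{\det}$ is monotone and concave on positive matrices. So
\eqref{TS} shows that $2\sqrt{\det\im M(z)}$ is at least the Poisson integral
of $t_0$. This inequality survives the limit, and we take boundary values.\done

This proves that (i) implies (ii). We turn to the converse.

\head{Complex seeds and seeds in a gap.}

\head{Lemma 2.}
{\em The following operations do not lead out of $Y$:
{\rm(a)} a complex step whose seed line is not real;
{\rm(b)} a double step, applied to a pair, with seeds of opposite types in one
gap of $E$.}

\pf In (b) the seed lines are distinct, because $y_+$ and $y_-$ move in
opposite directions on the real projective line and never meet in the gap. By
continuity we may assume $\Pi\in\mathcal O$ in both cases.

Join the seeds to a trivial configuration by a path with parameter
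$s\in[0,1]$. In (a) take $\zeta_1=s\zeta$, $\zeta_2=s\bar\zeta$. The limit
$s\to0$ is also the limit of two real additions of the same type. In (b) let
$\zeta_2$ move linearly away from $\zeta_1$, starting from the identity. In
both cases $\tilde\Pi_0\in Y$. For $s>0$,
\[
 \partial_s\tilde\Pi_s=\Bigl[\frac{R_1}{z-\zeta_1}+\frac{R_2}{z-\zeta_2},
 \,\tilde\Pi_s\Bigr],
\]
where the $R_j$ are the residues of $-\dot B(z-B)^{-1}$. The matrix $R_j$ has
rank at most one and trace $-\dot\zeta_j$. The left side is holomorphic at
$\zeta_j$, so $R_j$ commutes with the projection $\tilde\Pi_s(\zeta_j)$.
Therefore
\begin{equation}
 \partial_s\tilde\Pi_s=\sum_j\alpha_jX_{\zeta_j}(\tilde\Pi_s),\qquad
 X_\zeta(\Pi)(z)\eqdef\frac{[\Pi(\zeta),\Pi(z)]}{z-\zeta},\label{field}
\end{equation}
with $\alpha_j=\pm\dot\zeta_j$. The $\alpha_j$ are conjugate in (a) and real in
(b).

We use the invariance argument of Nagumo and Brezis \cite{brezis}. Take a
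symmetric domain $\Omega\Subset\C\setminus E$ containing $i$ and the paths of
the seeds. Work in the real Banach space of bounded holomorphic matrix
functions on $\Omega$ with $\Pi(\bar z)=\overline{\Pi(z)}$. There the vector
field \eqref{field} is Lipschitz on bounded sets, uniformly in $s$.

Call $X$ tangent at $\Pi^*\in Y$ if
$\operatorname{dist}(\Pi^*+\tau X,Y)=o(\tau)$. For $\zeta<1$ the double step
with seeds $(\zeta,+),(\zeta+\tau,-)$ preserves $\mathcal O$, hence $Y$, and
gives $\Pi^*+\tau X_\zeta(\Pi^*)+O(\tau^2)$. By composition, the closed real
span of these $X_\zeta(\Pi^*)$ consists of tangent vectors. The map
$\zeta\mapsto X_\zeta(\Pi^*)$ is holomorphic on the connected set
$\C\setminus E$. So a functional annihilating the span annihilates every
$X_\zeta(\Pi^*)$. By the Hahn-Banach theorem, the field \eqref{field} is
tangent at every point of $Y$.

Let $\delta(s)=\operatorname{dist}(\tilde\Pi_s,Y)$. Comparison with a nearest
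point of $Y$ gives $\delta(s+\tau)\le(1+C\tau)\delta(s)+o(\tau)$. Since
$\delta$ is continuous and $\delta(0)=0$, it vanishes identically.\done

\head{The scaling limit.}
We now combine a complex step with a step of the mirror type and opposite
$\gamma$.

\head{Lemma 3.}
{\em Let $W\in Y$ and $\lambda_0\in E$. Assume that $y_\pm$ have finite
nontangential limits $y_\pm^0$ at $\lambda_0$, that these are also the
approximate limits of the boundary values, and that
$h_0=y_+^0-y_-^0\ne0$. Then along a sequence $\gamma\to0+$ there are
$\tilde W\in Y$ with $\tilde h/h\to1$ as $z\to-\infty$ and
$\tilde S=e^{i\phi}S$, $|\phi|\le\pi$, such that for all large $L$
\begin{equation}
 \int_{\lambda\ge1,\ |\lambda-\lambda_0|>L\gamma}|\phi|\,\frac{d\lambda}\lambda
 \le C\gamma/L+C\gamma^2.\label{tail}
\end{equation}
Moreover $e^{i\phi(\lambda_0+\gamma\tau)}\to e^{i\phi_0(\tau)}$ locally in
measure, with the following profile.
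\begin{itemize}
\item If $h_0$ is real, $\phi_0=\pi$ between $-2h_0$ and $0$, and $\phi_0=0$
elsewhere.
\item If $\im h_0>0$, then $\phi_0$ is continuous and nowhere zero. Its sign can
be prescribed, and $\sup|\phi_0|$ can be made arbitrarily small.
\end{itemize}}

\pf {\em First step.} We claim that, possibly after passing to the mirror
image, there are matrices $B$ of the form \eqref{cstep} which map $W$ into $Y$
and satisfy
\begin{equation}
 \gamma\to0+,\quad v\ge0,\quad(x-\lambda_0)/\gamma\to0,\quad
 u+iv\to y_+^0\eqdef u_0+iv_0.\label{first}
\end{equation}
If $\im h_0>0$ we may assume $v_0>0$, and take the seed
$(\lambda_0+i\eta,+)$ with $\eta\to0$.

Let $h_0$ be real, so that both $y_\pm^0$ are real. Fix
$\varepsilon<|h_0|/10$. Choose $\gamma<\varepsilon$ such that
$|y_\pm-y_\pm^0|<\varepsilon$ at $z_0=\lambda_0+i\varepsilon\gamma$. The same
inequality holds for all pairs in $\mathcal O$ close enough to $W$. For such a
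pair put $\beta(z)=\max_\pm|\im y_\pm(z)|/\im z$. Then $\beta(z_0)<1/\gamma$,
and $|y_\pm'|\le\beta$ by the Schwarz-Pick lemma.

Suppose that $\beta<1/\gamma$ throughout the upper half disc
$|z-\lambda_0|<2\varepsilon\gamma$. Then $|y_\pm-y_\pm^0|<4\varepsilon$ there,
so $M$ is bounded and $\im M\to0$ on the diameter. This contradicts
$\lambda_0\in E$. Hence on some segment starting at $z_0$ in the half disc
there is a first point $\zeta$ with $\beta(\zeta)=1/\gamma$, and
$|y_\pm(\zeta)-y_\pm^0|<4\varepsilon$. Apply the complex step at $\zeta$ of the
type attaining the maximum. Let the pair tend to $W$ along a sequence on which
the type is constant and $B$ converges. Then let $\varepsilon\to0$, again with
constant type. This proves \eqref{first}.

{\em Second step.} Let $\hat y$ be the image of $y$ under the first step. For
real $\kappa$ put
\begin{align}
 Q(z,y)&\eqdef\bigl(z-x-\gamma(y-u)\bigr)
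 \bigl(z-x-\gamma\kappa+\gamma(\hat y-u)\bigr)\nonumber\\
 &=(z-x)^2+\gamma^2v^2-\gamma\kappa(z-x)+\gamma^2\kappa(y-u),\label{Q}
\end{align}
and $Q_\pm(z)=Q(z,y_\pm(z))$. With $z=\lambda_0+\gamma\tau$ we have
\begin{equation}
 \lim_{\gamma\to0}\gamma^{-2}Q_\pm=q_\pm(\tau)\eqdef
 \tau^2-\kappa\tau+v_0^2+\kappa(y_\pm^0-u_0),\label{limit}
\end{equation}
locally uniformly in $\C_+$ and locally in measure on $\R$. If $v_0>0$, take
$\kappa\neq0$ small. If $h_0$ is real, take $\kappa=-2h_0$, so that
\begin{equation}
 q_+=\tau(\tau+2h_0),\qquad q_-=(\tau+h_0)^2+h_0^2.\label{realq}
\end{equation}
In both cases $q_-$ has a zero in $\C_+$. By Hurwitz's theorem $Q_-$ has a zero
$\zeta_2\in\C_+$ for small $\gamma$. The first factor in \eqref{Q} has positive
imaginary part at $(\zeta_2,y_-(\zeta_2))$, so the second factor vanishes. This
gives $\im\hat y_-(\zeta_2)=-\im\zeta_2/\gamma$. Thus Lemma 2(a) allows the
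complex step with seed $(\zeta_2,-)$, and its parameter is $-\gamma$. Call the
result $\tilde W$.

The product of the two matrices has determinant $\Delta\ge0$ on $\R$, monic of
degree four. Its bottom row is given by $d+cy=Q(z,y)$. The terms linear in $z$
have cancelled in $c$, leaving $c=\gamma^2\kappa$. By \eqref{rule},
$\tilde h/h\to1$ and $\phi_0=\arg q_--\arg q_+$. For real $h_0$ the stated
profile follows from \eqref{realq}. For $v_0>0$ and small $\kappa$, both
$q_\pm$ are uniformly close in ratio to $\tau^2+v_0^2$. Also
$\im q_+=\kappa v_0$, while $\im q_-=\kappa\im y_-^0$ is zero or of the
opposite sign. So $\phi_0$ is small and has the sign of $-\kappa$.

{\em The tails.} For $|\lambda-\lambda_0|>L\gamma$ and large $L$ we have
$|c/d|\le C\gamma^2|\lambda-\lambda_0|^{-2}$ and
\[
 |\phi|\le|\arg(1+y_+c/d)|+|\arg(1+y_-c/d)|.
\]
If $y$ is Herglotz and $|s|\le s_0$, then
$|\arg(1+sy)|\le\arg(1+s_0y)-\arg(1-s_0y)$. The right side is a non-negative
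bounded harmonic function, at most $2\pi s_0|y|$. Poisson's formula at
$\lambda_0+il$ therefore gives
\[
 \int_{l/2\le|\lambda-\lambda_0|\le l}|\phi|\,d\lambda
 \le C\,\frac{\gamma^2}{l}\,\max_\pm|y_\pm(\lambda_0+il)|.
\]
The maximum is $O(1)$ for $l\le1$ and $O(l)$ for $l\ge1$. Summing over dyadic
$l$ with the weight $1/\lambda$ proves \eqref{tail}.\done

\head{Prescribing the phase.}

\head{Proposition 4.}
{\em Let $N\in E$, $N>1$. Let $S^*$ be measurable on $[1,N]$, with $|S^*|=r$,
with $S^*=\pm1$ where $r=1$, and of the form \eqref{gap} in each gap. Then
there is $W\in Y$ such that $h/h^V\to1$ as $z\to-\infty$, $S=S^*$ a.e.\ on
$[1,N]$, and $S=S^V$ a.e.\ on $(N,\infty)$.}

\pf Let $\angle(S,\tilde S)\in[0,\pi]$ be the angle between two numbers of equal
modulus, taken to be zero if they vanish. For $K\ge1$ put
\[
 \rho_K(S,\tilde S)=\Bigl(\int_1^N+K\int_N^\infty\Bigr)
 \angle(S,\tilde S)\frac{d\lambda}\lambda,\qquad
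 \Phi(S)=\int_1^N\angle(S,S^*)\frac{d\lambda}\lambda.
\]
Let $Z$ be the set of the functions $S$ of those $W\in Y$ for which $|S|=r$
a.e., $\rho_1(S,S^V)<\infty$ and $h/h^V\to1$. By \eqref{imy},
$\pi|\xi-\tilde\xi|\le\angle(S,\tilde S)$. So \eqref{exp} gives, for these
pairs,
\begin{equation}
 h=h^V\exp\int_1^\infty\frac{\xi-\xi^V}{\lambda-z}\,d\lambda.\label{norm}
\end{equation}

{\em The space $(Z,\rho_K)$ is complete.} Let $S_n$ be a Cauchy sequence with
limit $S$. Then $\xi_n$ converges in $L^1(d\lambda/\lambda)$. By \eqref{norm}
and the weak type inequality for the Hilbert transform, $h_n$ converges to a
function $h$ of the form \eqref{norm}, locally uniformly in $\C_+$ and locally
in measure on $\R$. Shift the pairs so that $\re y_{n,+}(i)=0$. A subsequence
converges to some $W\in Y$, and we may assume that $h_n$ and $S_n$ converge
a.e. Fatou's lemma and \eqref{imy} show that the boundary values of $W$ satisfy
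\[
 \pm\im y_\pm\ge\tfrac12(\im h\pm|h|\im S).
\]
The two sides have the same sum over the signs, so both are equalities. Hence
$S$ is the function belonging to $W$.

Ekeland's principle \cite{ekeland}, for the continuous function $\Phi\ge0$ on
this complete space, provides $S\in Z$, with a pair $W$, such that
\begin{gather}
 \Phi(S)+\tfrac12\rho_K(S^V,S)\le\Phi(S^V),\label{ek1}\\
 \Phi(S)-\Phi(\tilde S)\le\tfrac12\rho_K(S,\tilde S)
 \quad\text{for all }\tilde S\in Z.\label{ek2}
\end{gather}
We show that $\Phi(S)=0$.

{\em On $E$.} Suppose $S\ne S^*$ on a subset of $E\cap[1,N]$ of positive
measure. Choose $\lambda_0\in(1,N)$ in this subset at which Lemma 3 applies and
at which $S$ and $S^*$ are approximately continuous. If $\im h_0>0$, choose
$\phi_0$ so that it turns $S(\lambda_0)$ towards $S^*(\lambda_0)$ along a
shortest arc without passing it. If $h_0$ is real, then $S(\lambda_0)=\pm1$ and
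we may take $S^*(\lambda_0)=-S(\lambda_0)$. In either case the interval
$|\lambda-\lambda_0|\le L\gamma$ contributes
\[
 \frac\gamma{\lambda_0}\int_{-L}^L|\phi_0|\,d\tau+o(\gamma)
\]
both to $\Phi(S)-\Phi(\tilde S)$ and to $\rho_K(S,\tilde S)$. By \eqref{tail}
the rest of the line contributes $O(\gamma/L)+O(\gamma^2)$ to each. For large
$L$ and small $\gamma$ this contradicts \eqref{ek2}.

{\em In a gap.} Let $\mu$ and $\mu^*$ be the points in \eqref{gap} for $S$ and
$S^*$, and suppose $\mu^*<\mu$. Assume first that one of $y_\pm(\lambda)$ is
unbounded as $\lambda\uparrow\mu$. Apply Lemma 2(b) with a seed of that type at
$\zeta_1\uparrow\mu$ and the opposite seed at a fixed $\zeta_2\in(\mu^*,\mu)$.
In the limit $B$ is upper triangular with diagonal $(\mu,\zeta_2)$; this is the
deformation of \cite{gst}. By \eqref{rule},
$\tilde h=h\,(z-\mu)/(z-\zeta_2)$, and $S$ changes sign exactly on
$(\zeta_2,\mu)$. So $\Phi$ decreases by $\rho_K(S,\tilde S)>0$, contrary to
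\eqref{ek2}.

Otherwise $\mu=b$, both $y_\pm(b-)$ are finite, and $h_0=h(b-)>0$. By the
Herglotz representation these real values are nontangential limits. They are
also approximate limits of the boundary values. To see this, apply Poisson's
formula to a Cayley transform, which is bounded by one and has a limit of
modulus one. Lemma 3 at $\lambda_0=b$ reverses $S$, in the limit, on
$(b-2h_0\gamma,b)$, where $S^*=-S$. This contradicts \eqref{ek2} as before. The
case $\mu^*>\mu$ is the same, with limits from the right and $h(a+)<0$.

Thus $S=S^*$ on $[1,N]$. By \eqref{ek1},
$\int_N^\infty\angle(S,S^V)\,d\lambda/\lambda=O(1/K)$. Let $K\to\infty$ and use
completeness.\done

\head{Moving the singular measure.}
The functions $h$ and $S$ determine $\nu$ and the absolutely continuous parts
of $\nu_\pm$. They do not determine how the singular part is shared.

\head{Lemma 5.}
{\em Let $W\in Y$, and let $\nu_+^s$ be the singular part of $\nu_+$. Let $J$ be
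a bounded interval whose end points are not atoms of $\nu$, and put
$\varphi(z)=\int_J(\lambda-z)^{-1}d\nu_+^s$. Then
$(y_+-\varphi,\,y_--\varphi)\in Y$. The mirror statement also holds.}

\pf We may assume that $y_+$ is not constant. For $w\in\C_+$ let $\zeta_j$ be
the solutions of $y_+(\zeta)=w$ in $\C_+$, with multiplicity, and put
\[
 e_w=\frac{\im w}{|w|^2},\qquad
 \mu_w=\frac1{e_w}\sum_j\im\zeta_j\,\delta_{\zeta_j}.
\]
We first show that $\mu_w\to\nu_+^s$ vaguely on the closed half plane along a
suitable sequence $w\to\infty$. This is a form of a theorem of Nieminen and
Saksman \cite{ns}.

Let $\mathcal G(z,w)=\log|(z-\bar w)/(z-w)|$. By the Frostman-Rudin theorem
\cite{rudin}, $(y_+-w)/(y_+-\bar w)$ has no singular inner factor for $w$
outside a set of logarithmic capacity zero. For such $w$,
\begin{equation}
 \mathcal G(y_+(z),w)=\sum_j\mathcal G(z,\zeta_j)
 +P\bigl[\mathcal G(y_+,w)\bigr](z),\label{factor}
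\end{equation}
where $P$ is the Poisson integral of the boundary values. Take $w=p+iL$ with
$0\le p\le L$. As $L\to\infty$, $\mathcal G(y,w)/2e_w\to\im y$ for each fixed
$y$, uniformly in $p$. Since
$\int_\R\mathcal G(y,p+iL)\,dp=2\pi\min(\im y,L)$, the mean of
$\mathcal G(y,w)/2e_w$ over $p\in[0,L]$ is at most $2\pi\im y$. By dominated
convergence we can choose non-exceptional $w=w_L$ for which
$\mathcal G(y_+,w)/2e_w\to\im y_+$ in $L^1(d\lambda/(1+\lambda^2))$.

Divide \eqref{factor} by $2e_w$. The $\zeta_j$ leave every compact subset of
$\C_+$, so
\[
 \int\frac{\im z}{|z-\zeta|^2}\,d\mu_w(\zeta)\to\im y_+(z)-P[\im y_+](z).
\]
Uniqueness of the Herglotz representation gives $\mu_w\to\nu_+^s$.

Now choose finitely many $\zeta_j$ in $\{\re\zeta\in J,\ \im\zeta<1\}$ which
carry all but $o(1)$ of the mass of $\mu_w$ in this set. Apply the complex
steps $(\zeta_j,+)$ in succession. By \eqref{cstep}, each step leaves the
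remaining $\zeta_j$ as solutions, and altogether
\[
 \frac{\tilde y-w}{\tilde y-\bar w}
 =\frac{y-w}{y-\bar w}\prod_j\frac{z-\bar\zeta_j}{z-\zeta_j}
 =\frac w{\bar w}\exp\bigl(2ie_w(y-\varphi+o(1))\bigr)
\]
for $y=y_\pm(z)$. Hence $\tilde y_\pm\to y_\pm-\varphi$.\done

\head{Approximating the target.}
Let $U$ satisfy (ii). For a sequence of pairs consider the condition
\begin{equation}
 h_n\to h^U\ \text{ locally uniformly},\qquad
 \nu_{n,+}\to\nu_+^U\ \text{ vaguely}.\label{conv}
\end{equation}
It is equivalent to $W_n\to W^U$ after shifts. Indeed, any limit of $y_{n,+}$
has the measure $\nu_+^U$, and it has no linear term because $h^U$ has none.

\head{Lemma 6.}
{\em There are $N_n\in E$, $N_n\to\infty$, and pairs $W_n$ satisfying
\eqref{conv} with the following properties. The function $h_n$ has the form
\eqref{norm}, $\xi_n=\xi^V$ outside $[1,N_n]$, and $S_n$ satisfies the
hypotheses of Proposition 4 on $[1,N_n]$.}

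\pf Put
\[
 h_N=h^V\exp\int_1^N\frac{\xi^U-\xi^V}{\lambda-z}\,d\lambda,\qquad
 I(N)=\int_1^N\frac{\xi^U-\xi^V}\lambda\,d\lambda,
\]
and $c_0=\log(h^U/h^V)(0)$. We have $h^U/h^V\to1$ at $-\infty$. So \eqref{exp}
and an integration by parts give
$\int_1^\infty I(\lambda)\,p\,(\lambda+p)^{-2}d\lambda\to c_0$ as
$p\to\infty$. Since $I$ is continuous, $I(N)\to c_0$ along some sequence
$N\to\infty$.

The asymptotics of $h^V$ imply that $\xi^V(p\lambda)\to\frac12$ weakly on
$\lambda>0$ as $p\to\infty$. By \eqref{gap}, distant gaps $(a,b)$ therefore
have $b/a\to1$, and we may take $N\in E$. Along this sequence
\[
 \log\frac{h_N}{h^U}=I(N)-c_0-\int_N^\infty
 \Bigl(\frac1{\lambda-z}-\frac1\lambda\Bigr)(\xi^U-\xi^V)\,d\lambda\to0
\]
uniformly on bounded sets. The function $h_N$ is Herglotz, and $h_N/h^U$ is
analytic and positive on $(-\infty,N)$. Give $y_+$ the measure
$(h_N/h^U)\nu_+^U$ on $(-\infty,N)$ and no other mass, and put $y_-=y_+-h_N$.
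The resulting pairs $W_N$ satisfy \eqref{conv} and have $S=S^U$ on $[1,N]$.

Fix $N$, and take distinct points $z_1,z_2,\ldots$ accumulating in $\C_+$. Let
$\mathcal K_m$ be the set of pairs such that
\begin{itemize}
\item $h/h^V\to1$ at $-\infty$, and $\arg h=\arg h_N$ a.e.\ outside
$E\cap[1,N]$;
\item $|T|\ge t$ a.e.\ on $[1,N]$;
\item the values $y_\pm(z_j)$, $j\le m$, are those of $W_N$.
\end{itemize}
It contains $W_N$, and it is compact by \eqref{norm} and Lemma 1. It is convex,
because in $2\sqrt{\im y_+|\im y_-|}\ge t|h|$ the left side is concave and the
right side convex. By the Krein-Milman theorem it has an extreme point. As
$m\to\infty$ these extreme points tend to $W_N$. So it suffices to show that an
extreme point has $|T|=t$ a.e.\ on $[1,N]$, with $\xi\in\{0,1\}$ a.e.\ where
$t=0$.

Put $g=d\nu_+/d\nu$, so that $|T|=2\sqrt{g(1-g)}\sin\pi\xi$. Suppose the claim
fails. Then there are $\varepsilon>0$ and a compact $D\subset E\cap[1,N]$ of
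positive measure on which $\varepsilon<\xi<1-\varepsilon$, and on which a
change of $\xi$ by at most $\varepsilon$, with $g$ fixed, preserves $|T|\ge t$.
The function $f_0=\tanh\frac14\int_D(\lambda-z)^{-1}d\lambda$ is bounded by one
off $D$, real on $\R\setminus D$, and zero at infinity.

Let $f$ be a small real linear combination of positive powers of $f_0$. The
functions $h(1\pm f)$ have boundary arguments in $[0,\pi]$, unchanged off $D$,
so they are Herglotz. Their measures have the form $\nu\pm\nu_f$, with
$|\nu_f|\le\nu$ and $\nu_f$ linear in $f$. Define two pairs by
\[
 y_+^\pm=y_+\pm\int\Bigl(\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Bigr)
 g\,d\nu_f,\qquad y_-^\pm=y_+^\pm-h(1\pm f).
\]
They have the same $g$, so they satisfy the first two conditions. The third
imposes finitely many homogeneous linear conditions on $f$, which some
$f\neq0$ satisfies. The given pair is the midpoint of these two, a
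contradiction.\done

\head{End of the proof.}
We may assume that $\nu_+^U$ and $\nu_-^U$ have no common atom. Indeed, a
common atom corresponds to an eigenfunction vanishing at $x=0$. The
eigenfunctions of $A_\zeta^+U$ take the values
$\chi'(0)-y_+^U(\zeta)\chi(0)$ there, where $\chi$ runs over the eigenfunctions
of $U$. Since $y_+^U$ is strictly increasing on $(-\infty,1)$, all these values
are non-zero except for countably many $\zeta<1$. The potential $A^+_\zeta U$
again satisfies (ii). If its pair lies in $Y$, then so does $W^U$, by applying
$A_\zeta^-$ to an approximating sequence and using \eqref{add}.

Take $W_n$ from Lemma 6. By Proposition 4, \eqref{norm} and \eqref{imy}, there
are pairs in $Y$ with the same $h_n$ and the same absolutely continuous parts
of $\nu_{n,\pm}$ on $[1,N_n]$. It remains to share out the singular parts.

Fix $L$ and $\varepsilon$. Divide $[0,L]$ into intervals $J$ of length less
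than $\varepsilon$ with $\min_\pm\nu^U_\pm(J)<\varepsilon^2$. Choose $L$ and
the other end points to avoid the atoms of $\nu^U$ and of all $\nu_n$. For
large $n$ we have $L<N_n$, $\min_\pm\nu_{n,\pm}(J)<\varepsilon^2$ and
$\nu_n[0,L]\le C$, with $C$ depending only on $L$ and $U$.

By Lemma 5 we can give the whole singular measure in each $J$ to either side,
without changing $h_n$ or leaving $Y$. The mass of $\nu_+$ in $J$ then differs
from $\nu_{n,+}(J)$ by $+\nu^s_{n,-}(J)$ or by $-\nu^s_{n,+}(J)$, as we choose.
In the at most $C/\varepsilon$ intervals with $\nu_n(J)>\varepsilon$, choose
the smaller error. In the others, proceeding from left to right, choose the
sign opposite to the sum of their previous errors. At all end points the
distribution functions of $\nu_+$ and $\nu_{n,+}$ then differ by at most
$(C+1)\varepsilon$.

Let $n\to\infty$, then $\varepsilon\to0$, then $L\to\infty$. A diagonal
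sequence of pairs in $Y$ satisfies \eqref{conv}. Therefore $W^U\in Y$, and the
Theorem is proved.\done

\section{Summary and Comments}

We have shown that the closure of the composite additions of a potential is
determined by its spectrum and by $|T|$, and we have described the closure
explicitly. The inclusion of the unimodular class in this closure, which is the
substance of McKean's conjecture, is the special case of equal spectral data.
The main tool was the limit \eqref{limit} of a deformation combined with its
mirror image. A single complex step has $c/d\sim\gamma/|\lambda-\lambda_0|$,
which is not integrable, whereas the product has
$c/d\sim\gamma^2/|\lambda-\lambda_0|^2$.

Two extreme cases are worth recording. If $V$ has no absolutely continuous
spectrum of multiplicity two, then $T^V=0$, and every potential with spectrum
inside $\sigma(V)$ is a limit of additions of $V$. For example, the additions
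of a single potential with pure point spectrum filling $[0,\infty)$ approximate
every potential whose operator is non-negative. At the other extreme, let $V$
be reflectionless on its spectrum $E$. Then its additions approximate exactly
the potentials which are reflectionless on $E$ and have spectrum in $E$. No
regularity of the set $E$ is needed.

The result is limited by its topology. We prove convergence of the Green
function at the origin and of the two half line spectral measures. We do not
claim that the constants $b_n$ can be taken to be zero, nor that $V_n\to U$ in
$L^1_{\rm loc}$ or in $C^\infty$. Such statements would need control of the
approximants at high energy. It would also be interesting to find the analogue
of the Theorem on a half line or an interval with singular ends, the setting of
\cite{os}, where an addition changes the strength of the singularity.

\end{document}
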